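\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title[Intertwining operators among generalized Verma modules]{A short construction of intertwining operators among generalized Verma modules for affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ghat}{\widehat{\mathfrak{g}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ahat}{\widehat{\mathfrak{a}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\IO}{\mathcal{V}^{W_3}_{W_1\,W_2}}
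\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\begin{abstract}
We give a short proof of McRae's theorem on constructing intertwining operators among generalized Verma modules for an affine Lie algebra $\ghat$ from $\g$-module homomorphisms. Instead of solving Knizhnik--Zamolodchikov equations and checking commutation relations for the solution, we take the cokernel of the affine Casimir operator on one induced module. The Jacobi identity is inherited from the affine vertex algebra of a semidirect product. No finiteness or semisimplicity assumptions on the $\g$-modules are needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of McRae's paper \cite{McR}. Fix a finite-dimensional simple complex Lie algebra $\g$ with dual Coxeter number $h^\vee$, and a level $\ell\neq-h^\vee$. Each $\g$-module $U$ induces a generalized Verma module $V_\g(\ell,U)$ for the affine Lie algebra $\ghat$, and this is an $\N$-gradable weak module for the vertex operator algebra $V_\g(\ell,0)$ of \cite{FZ}.

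Tensor products of $V_\g(\ell,0)$-modules are governed by the spaces $\IO$ of intertwining operators, and one would like to compute these spaces from the degree-zero subspaces of the three modules. This problem goes back to Tsuchiya and Kanie \cite{TK} and to Frenkel and Zhu \cite{FZ}. The general fusion rule formulas of Li \cite{Li3} and Liu \cite{Liu} assume that the contragredient of $W_3$ is a generalized Verma module. McRae's theorem, which followed his work with Yang on $\mathfrak{sl}_2$ \cite{MY1} and was applied in \cite{MY2}, assumes instead a condition on the Casimir operator $C_{U_1\otimes U_2}$ of $\g$:

\begin{theo}[{\cite[Theorem 3.9]{McR}}]\label{thm:main}
Let $W_1=V_\g(\ell,U_1)$ and $W_2=V_\g(\ell,U_2)$, where $U_1$ and $U_2$ are $\g$-modules on which $L(0)$ acts by scalars $h_1$ and $h_2$. Let $W_3=\bigoplus_{m\in\N}W_3(m)$ be an $\N$-gradable weak $V_\g(\ell,0)$-module, graded by conformal weight: $L(0)=h_3+m$ on $W_3(m)$. Assume that
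\[
T_N=(\ell+h^\vee)(h_3+N)-\tfrac12C_{U_1\otimes U_2}
\]
is invertible on $U_1\otimes U_2$ for every integer $N\geq1$. Then
\[
\IO\longrightarrow\Hom_\g(U_1\otimes U_2,W_3(0)),\qquad \Y\longmapsto\Y_0,
\]
is an isomorphism, where $\Y_0(u_1\otimes u_2)$ is the coefficient of $x^{h_3-h_1-h_2}$ in $\Y(u_1,x)u_2$.
\end{theo}

This includes \cite[Theorem 1.1]{McR}, because the Casimir operator is a scalar on any irreducible weight module with finite-dimensional weight spaces. The convention that $W_3$ is graded by conformal weight is implicit in \cite{McR}, where it enters the definition of $\Y_0$. Remark \ref{rema:grading} deals with arbitrary $\N$-gradings and with non-semisimple $L(0)$.

The proof in \cite{McR} has two parts. First, a Knizhnik--Zamolodchikov (KZ) equation is solved recursively to obtain a map $U_1\otimes U_2\to W_3\{x\}$, and a long inductive calculation shows that this map has the correct commutators with $\g[t]$. Second, the map is extended to an intertwining operator by \cite[Theorem 6.2]{MY1}, whose proof occupies the appendix of \cite{MY1}.

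We replace both parts. For the first, we note that maps with the correct commutators are homomorphisms to $W_3$ from a single induced module $P$. This module has a filtration $P_0\subseteq P_1\subseteq\cdots$ whose layers are copies of $V_\g(\ell,U_1\otimes U_2)$, and the affine Casimir operator acts on the $N$th layer by a non-zero multiple of $T_N$. So this operator is invertible on $P/P_0$ and zero on $W_3$, which forces every homomorphism $P_0\to W_3$ to extend uniquely to $P$. For the second part, we make $W_2\oplus W_3$ a module for the affine Lie algebra of $\g\ltimes U_1$. The intertwining operator is then an off-diagonal block of the vertex operator map of this module, so it satisfies the Jacobi identity automatically. The only results we use without proof are the Poincar\'e--Birkhoff--Witt (PBW) theorem and the textbook construction of affine vertex algebras, their modules, and the Sugawara conformal vector.

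These arguments adapt known ideas. Intertwining operators are treated as homomorphisms involving loop or evaluation modules in \cite{FR}, and Li compared the loop module formulation with the vertex algebraic definition for WZW models in \cite[Proposition 4.15]{Li2}. Our $P$ is a smaller analogue of the module $F_1(W_1,W_2)$ in \cite[Section 3]{Li2}. The tensor identity, and the use of a Casimir operator to separate the layers of a generalized Verma filtration, are classical techniques; see Garland and Lepowsky \cite{GL}. The semidirect product is a Lie algebra version of the square-zero extension of a vertex algebra by a module, which is used together with intertwining operators in \cite[Section 3]{AM} and \cite[Section 1.4]{Ca}. Our contribution is to combine these ideas into a proof of Theorem \ref{thm:main}.

The rest of the paper is arranged as follows. Section \ref{sec:affine} collects the standard facts we need, and Section \ref{sec:construction} proves Theorem \ref{thm:main}. Section \ref{sec:hypotheses}, which is not needed for the proof, recovers the KZ recursion and discusses the hypotheses.

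\section{Affine Lie algebras and induced modules}\label{sec:affine}

Let $\fa$ be a complex Lie algebra with a symmetric invariant bilinear form $\langle\cdot,\cdot\rangle$. We allow $\fa$ to be infinite dimensional and the form to be degenerate. The affine Lie algebra $\ahat=\fa[t,t^{-1}]\oplus\C\mathbf{k}$ has central element $\mathbf{k}$ and brackets
\[
[at^m,bt^n]=[a,b]t^{m+n}+m\langle a,b\rangle\delta_{m+n,0}\mathbf{k}.
\]
We write $a(n)$ for the action of $at^n$ on a module, and $a(x)=\sum_{n\in\Z}a(n)x^{-n-1}$. An $\ahat$-module has \emph{level} $\ell$ if $\mathbf{k}$ acts as $\ell$. It is \emph{restricted} if for each $a\in\fa$ and each vector $w$, we have $a(n)w=0$ for large $n$.

A module $X=\bigoplus_{m\in\Z}X(m)$ for $\ahat$ or $\fa[t]$ is \emph{graded} if $a(n)X(m)\subseteq X(m-n)$, and \emph{$\N$-graded} if also $X(m)=0$ for $m<0$. Every $\N$-graded $\ahat$-module is restricted. We write $\Hom^0$ for degree-preserving homomorphisms.

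For a graded $\fa[t]$-module $Q$, let $\mathbf{k}$ act on $Q$ as $\ell$ and form the graded $\ahat$-module
\begin{equation}\label{eqn:PBW}
\Ind Q=U(\ahat)\otimes_{U(\fa[t]\oplus\C\mathbf{k})}Q\cong U(\ahat_-)\otimes Q,\qquad\ahat_-=t^{-1}\fa[t^{-1}].
\end{equation}
The linear isomorphism comes from the PBW theorem and shows that $\Ind$ is exact. For any graded $\ahat$-module $X$ of level $\ell$, restriction to $Q$ gives Frobenius reciprocity:
\begin{equation}\label{eqn:Frob}
\Hom^0_{\ahat}(\Ind Q,X)\cong\Hom^0_{\fa[t]}(Q,X).
\end{equation}
We regard an $\fa$-module $U$ as a graded $\fa[t]$-module concentrated in degree $0$; then $\Ind U$ is the generalized Verma module $V_\fa(\ell,U)$. For the trivial module $U=\C\vac$, it is denoted $V_\fa(\ell,0)$.

\begin{theo}[{\cite[Section 6.2]{LL}; see also \cite{FZ,Li1}}]\label{thm:standard}
The space $V_\fa(\ell,0)$ is a vertex algebra with vacuum $\vac$, and its weak modules are exactly the restricted $\ahat$-modules of level $\ell$. On any such module $X$, including $V_\fa(\ell,0)$ itself, the vertex operators are the normal-ordered products
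\begin{equation}\label{eqn:normal}
Y_X\big(a_1(-n_1-1)\cdots a_r(-n_r-1)\vac,x\big)={:}\,\partial^{(n_1)}a_1(x)\cdots\partial^{(n_r)}a_r(x)\,{:}
\end{equation}
for $a_i\in\fa$ and $n_i\in\N$, where $\partial^{(n)}=\frac1{n!}\left(\frac{d}{dx}\right)^n$.
\end{theo}

Here a weak module means a module for the vertex algebra, with no grading required. The theorem rests on the locality relation $(x_1-x_2)^2[a(x_1),b(x_2)]=0$, and it needs neither finite dimensionality of $\fa$ nor nondegeneracy of the form. By \eqref{eqn:normal}, $\ahat$-homomorphisms commute with all vertex operators. Also by \eqref{eqn:normal}, if $X$ is graded and $v\in V_\fa(\ell,0)$ has degree $p$, then the coefficient of $x^s$ in $Y_X(v,x)$ raises degrees by $p+s$.

Now take $\fa=\g$, with the form for which long roots have square length $2$, and put $V=V_\g(\ell,0)$ and $\kappa=\ell+h^\vee\neq0$. Let $\{\gamma_i\}$ be an orthonormal basis of $\g$, and let $C_U$ be the action of $\sum_i\gamma_i^2$ on a $\g$-module $U$. The Sugawara vector $\omega=\frac1{2\kappa}\sum_i\gamma_i(-1)^2\vac$ makes $V$ a vertex operator algebra. On every weak $V$-module, the coefficients of $Y(\omega,x)=\sum_nL(n)x^{-n-2}$ satisfy
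\begin{equation}\label{eqn:Sugawara}
\kappa L(0)=\frac12\sum_i\gamma_i(0)^2+\sum_i\sum_{k>0}\gamma_i(-k)\gamma_i(k),\qquad[L(0),g(n)]=-ng(n)
\end{equation}
for $g\in\g$ and $n\in\Z$; see \cite[Theorem 6.2.16]{LL}.

\section{Construction of intertwining operators}\label{sec:construction}

We use the definition of \cite{FHL}, writing $W\{x\}$ for the space of formal series $\sum_{s\in\C}c_sx^s$ with coefficients $c_s\in W$.

\begin{defi}
For weak $V$-modules $W_1$, $W_2$, $W_3$, the space $\IO$ of \emph{intertwining operators} consists of the linear maps $W_1\otimes W_2\to W_3\{x\}$, written $w_1\otimes w_2\mapsto\Y(w_1,x)w_2$, with the following properties:
\begin{enumerate}
\item \emph{Lower truncation}: for each $s\in\C$, the coefficient of $x^{s-n}$ in $\Y(w_1,x)w_2$ vanishes for large $n\in\N$.
\item The \emph{Jacobi identity}: for $v\in V$,
\begin{align*}
x_0^{-1}\delta\Big(\frac{x_1-x_2}{x_0}\Big)Y_{W_3}(v,x_1)\Y(w_1,x_2)&-x_0^{-1}\delta\Big(\frac{x_2-x_1}{-x_0}\Big)\Y(w_1,x_2)Y_{W_2}(v,x_1)\\
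&=x_1^{-1}\delta\Big(\frac{x_2+x_0}{x_1}\Big)\Y(Y_{W_1}(v,x_0)w_1,x_2).
\end{align*}
\item The \emph{$L(-1)$-derivative property}: $\Y(L(-1)w_1,x)=\frac d{dx}\Y(w_1,x)$.
\end{enumerate}
\end{defi}

From now on $W_1$, $W_2$, $W_3$ are as in Theorem \ref{thm:main}, except that we do not yet assume the $T_N$ invertible. Thus $L(0)=h_i+m$ on $W_i(m)$ for $i=1,2,3$. Put $h=h_3-h_1-h_2$. Extracting coefficients from the Jacobi identity for $v=g(-1)\vac$ and for $v=\omega$ gives the usual commutator formulas
\begin{align}
[g(k),\Y(u,x)]&=x^k\Y(g\cdot u,x)&&(g\in\g,\ k\in\Z,\ u\in U_1),\label{eqn:gcomm}\\
[L(0),\Y(w_1,x)]&=x\Y(L(-1)w_1,x)+\Y(L(0)w_1,x)&&(w_1\in W_1).\label{eqn:Lcomm}
\end{align}
As is well known, the second turns the $L(-1)$-derivative property into a grading condition:

\begin{lemma}\label{lem:homog}
A lower-truncated map $\Y$ satisfying the Jacobi identity has the $L(-1)$-derivative property if and only if
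\begin{equation}\label{eqn:homog}
\Y(w_1,x)w_2\in\prod_{m\in\N}W_3(m)\,x^{h+m-i-j}\qquad\text{for all }w_1\in W_1(i),\ w_2\in W_2(j).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqn:Lcomm},
\[
x\Y(L(-1)w_1,x)w_2=(L(0)-h_1-h_2-i-j)\Y(w_1,x)w_2.
\]
This equals $x\frac d{dx}\Y(w_1,x)w_2$ exactly when, for every $s$, $L(0)$ acts on the coefficient of $x^s$ in $\Y(w_1,x)w_2$ by $h_1+h_2+i+j+s$. Since $L(0)=h_3+m$ on $W_3(m)$, this is \eqref{eqn:homog}.
\end{proof}

Let $\widehat U_1=U_1[t,t^{-1}]$ be the loop module. It is the graded $\ghat$-module of level $0$ with
\[
g(k)(ut^n)=(g\cdot u)t^{k+n},\qquad\deg ut^n=-n.
\]
Our first theorem reduces the problem to Lie algebra theory. Together with the adjunction \eqref{eqn:tensor} below, it takes the place of \cite[Theorem 6.2]{MY1}.

\begin{theo}\label{thm:loop}
There is a linear isomorphism $\IO\to\Hom^0_{\ghat}(\widehat U_1\otimes W_2,W_3)$, $\Y\mapsto\Phi$, determined by
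\begin{equation}\label{eqn:Phi}
\Y(u,x)w_2=\sum_{n\in\Z}\Phi(ut^n\otimes w_2)\,x^{h-n}\qquad(u\in U_1,\ w_2\in W_2).
\end{equation}
\end{theo}

\begin{proof}
Given $\Y$, formula \eqref{eqn:Phi} defines a degree-preserving map $\Phi$ by Lemma \ref{lem:homog}, and \eqref{eqn:gcomm} says that $\Phi$ is a $\ghat$-homomorphism. The residue in $x_1$ of the Jacobi identity shows that $\{w_1\in W_1\mid\Y(w_1,x)=0\}$ is a submodule of $W_1$. If $\Phi=0$, this submodule contains $U_1$, so $\Y=0$. This proves injectivity.

For surjectivity, let $\Phi$ be given. Let $\fa=\g\ltimes U_1$, with $U_1$ an abelian ideal, and pull back the invariant form of $\g$ along the projection $\fa\to\g$. Then $\ahat=\ghat\ltimes\widehat U_1$. On the $\ghat$-module $X=W_2\oplus W_3$, define
\[
u(n)(w_2,w_3)=\big(0,\Phi(ut^n\otimes w_2)\big)\qquad(u\in U_1,\ n\in\Z).
\]
The product of any two of these operators is zero, and $[g(k),u(n)]=(g\cdot u)(k+n)$ because $\Phi$ is a $\ghat$-homomorphism. So $X$ is an $\N$-graded $\ahat$-module of level $\ell$, and by Theorem \ref{thm:standard} it is a weak module for $A=V_\fa(\ell,0)$. We identify $V$ with $U(\ghat)\vac\subseteq A$. By \eqref{eqn:normal}, the vertex operators $Y_A(v,x)$ and $Y_X(v,x)$ for $v\in V$ are those obtained by regarding $A$ and $X$ as $\ghat$-modules.

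For $k\geq0$ we have $g(k)u(-1)\vac=(g\cdot u)(k-1)\vac$ in $A$, and this vanishes if $k>0$. Thus $u\mapsto u(-1)\vac$ is a $\g[t]$-homomorphism $U_1\to A$. It extends to a $\ghat$-homomorphism $\iota:W_1\to A$ that raises degrees by $1$. Let $\pi:X\to W_3$ be the projection, and set
\[
\Y(w_1,x)w_2=x^{h+1}\,\pi\big(Y_X(\iota(w_1),x)(w_2,0)\big).
\]
The maps $\iota$, $\pi$, and $W_2\hookrightarrow X$ are $\ghat$-homomorphisms, so they commute with the vertex operators of $V$. Hence $\Y$ inherits lower truncation and the Jacobi identity from $Y_X$; the power of $x$ only multiplies each term of the Jacobi identity by $x_2^{h+1}$. If $w_1\in W_1(i)$ and $w_2\in W_2(j)$, the coefficient of $x^s$ in $Y_X(\iota(w_1),x)(w_2,0)$ has degree $m=i+1+s+j$. Then $h+1+s=h+m-i-j$, so \eqref{eqn:homog} holds and $\Y$ is an intertwining operator. Finally, $Y_X(\iota(u),x)=u(x)$ gives \eqref{eqn:Phi}.
\end{proof}

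The next theorem is where the invertibility condition enters.

\begin{theo}\label{thm:Casimir}
Let $Q$ be an $\N$-graded $\g[t]$-module such that $\kappa(h_3+N)-\frac12C_{Q(N)}$ is invertible on $Q(N)$ for every $N\geq1$. Then restriction to degree $0$ is an isomorphism
\[
\Hom^0_{\g[t]}(Q,W_3)\longrightarrow\Hom_\g(Q(0),W_3(0)).
\]
\end{theo}

\begin{proof}
On any $\N$-graded $\ghat$-module $X$ of level $\ell$, define the affine Casimir operator $\Omega$ by
\[
\Omega\vert_{X(m)}=L(0)-h_3-m.
\]
By \eqref{eqn:Sugawara}, $\Omega$ preserves degrees, commutes with $\ghat$, and commutes with degree-preserving $\ghat$-homomorphisms. It is zero on $W_3$, so
\begin{equation}\label{eqn:coker}
\Hom^0_{\ghat}(X,W_3)=\Hom^0_{\ghat}(X/\Omega X,W_3).
\end{equation}

The module $P=\Ind Q$ is the union of the submodules $P_N=\Ind\big(Q(0)\oplus\cdots\oplus Q(N)\big)$. For $N\geq1$, \eqref{eqn:PBW} gives $P_N/P_{N-1}\cong U(\ghat_-)\otimes Q(N)$, and $t\g[t]$ annihilates $1\otimes Q(N)$ in this quotient. Since $\Omega$ commutes with $U(\ghat_-)$, \eqref{eqn:Sugawara} shows that it acts on $P_N/P_{N-1}$ as
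\[
1\otimes\Big(\frac1{2\kappa}C_{Q(N)}-h_3-N\Big),
\]
which is invertible. So $\Omega$ is bijective on each $P_N/P_0$, by induction on $N$, and hence on their union $P/P_0$.

Surjectivity on $P/P_0$ gives $P=P_0+\Omega P$, and injectivity gives $P_0\cap\Omega P=\Omega P_0$. Thus the inclusion $P_0\subseteq P$ induces an isomorphism
\[
P_0/\Omega P_0\cong P/\Omega P.
\]
By \eqref{eqn:coker}, restriction $\Hom^0_{\ghat}(P,W_3)\to\Hom^0_{\ghat}(P_0,W_3)$ is therefore an isomorphism. By \eqref{eqn:Frob}, it is the map in the statement.
\end{proof}

The main theorem now follows by combining Theorems \ref{thm:loop} and \ref{thm:Casimir}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H(d)$ be the space of linear maps $\widehat U_1\to W_3$ that raise degrees by $d$. Under the action $\xi\cdot\varphi=\xi\circ\varphi-\varphi\circ\xi$ for $\xi\in\ghat$, the sum $H=\bigoplus_{d\in\Z}H(d)$ is a graded $\ghat$-module of level $\ell$. Since $W_2=\Ind U_2$, Hom-tensor adjunction and \eqref{eqn:Frob} show that restriction is an isomorphism
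\begin{equation}\label{eqn:tensor}
\begin{split}
\Hom^0_{\ghat}(\widehat U_1\otimes W_2,W_3)&=\Hom^0_{\ghat}(W_2,H)\\
&\cong\Hom^0_{\g[t]}(U_2,H)=\Hom^0_{\g[t]}(\widehat U_1\otimes U_2,W_3).
\end{split}
\end{equation}
The negative-degree part of $\widehat U_1\otimes U_2$ is a $\g[t]$-submodule, and every degree-preserving map to $W_3$ kills it. So the last space in \eqref{eqn:tensor} is $\Hom^0_{\g[t]}(Q,W_3)$, where
\begin{equation}\label{eqn:Q}
Q=\big(U_1[t,t^{-1}]/tU_1[t]\big)\otimes U_2.
\end{equation}
This module is $\N$-graded, and $Q(N)=U_1t^{-N}\otimes U_2\cong U_1\otimes U_2$ as a $\g$-module for each $N\geq0$. The operators in Theorem \ref{thm:Casimir} are thus the $T_N$. Theorems \ref{thm:loop} and \ref{thm:Casimir} now give
\[
\IO\cong\Hom^0_{\g[t]}(Q,W_3)\cong\Hom_\g(U_1\otimes U_2,W_3(0)).
\]
The composite sends $\Y$ to the map $u_1\otimes u_2\mapsto\Phi(u_1t^0\otimes u_2)$, which is $\Y_0$ by \eqref{eqn:Phi}.
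\end{proof}

\section{Analysis of the hypotheses}\label{sec:hypotheses}

The explicit recursion of \cite{McR} can be read off from the proof above. Let $P=\Ind Q$, with $Q$ as in \eqref{eqn:Q}. Whether or not the $T_N$ are invertible, an intertwining operator $\Y$ corresponds to a homomorphism $F\in\Hom^0_{\ghat}(P,W_3)$, and the coefficient of $x^{h+m}$ in $\Y(u_1,x)u_2$ is
\[
\Y_m(u_1\otimes u_2)=F(u_1t^{-m}\otimes u_2).
\]
By \eqref{eqn:Sugawara}, the restriction of the identity $F\circ\Omega=0$ to $Q(m)$ reads
\begin{equation}\label{eqn:KZ}
\Y_m\big(T_m(u_1\otimes u_2)\big)=\sum_i\sum_{k=1}^m\gamma_i(-k)\Y_{m-k}(\gamma_i\cdot u_1\otimes u_2).
\end{equation}
This is the component form of the KZ equation in \cite{McR}. When the $T_N$ are invertible, it computes each $\Y_m$ from $\Y_0$. Otherwise it can obstruct the existence of $\Y$, as in the following small example; compare \cite[Section 8]{MY1} and \cite[Section 4]{McR}.

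\begin{exam}
Take $\g=\mathfrak{sl}_2$, $\ell=0$, $U_1=U_2=\C^2$, and $W_3=V$, and let $f$ be a non-zero alternating form on $\C^2$. Here $T_1=2-\frac12C_{U_1\otimes U_2}$ kills $u\otimes u$ for every $u\in\C^2$. If some $\Y$ had $\Y_0=f(\cdot)\vac$, then \eqref{eqn:KZ} would give $\sum_if(\gamma_i\cdot u\otimes u)\gamma_i(-1)\vac=0$. This is false for $u\neq0$, since the $\gamma_i\cdot u$ span $\C^2$. So the invertibility condition cannot be dropped.
\end{exam}

\begin{rema}\label{rema:grading}
Suppose $W_3$ has an arbitrary $\N$-grading, and $L(0)$ is only assumed to act as $h_3$ on $W_3(0)$. Keep the other hypotheses of Theorem \ref{thm:main}, and let $\Y_0$ be the $W_3(0)$-component of the coefficient of $x^h$. The kernel $W_3^\circ$ of $\Omega$ on $W_3$ is a submodule, it is graded by conformal weight, and $W_3^\circ(0)=W_3(0)$. By Theorem \ref{thm:main}, $\Y\mapsto\Y_0$ is an isomorphism on the intertwining operators with coefficients in $W_3^\circ$. In particular, it is always surjective on $\IO$.

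The proof of Lemma \ref{lem:homog} shows that all coefficients of any $\Y\in\IO$ are sums of $L(0)$-eigenvectors. These lie in $W_3^\circ$ provided that, for each $m$, $L(0)$ has no eigenvalue other than $h_3+m$ on $W_3(m)$. So Theorem \ref{thm:main} holds under this weaker condition, which covers gradings by generalized $L(0)$-eigenspaces.

Some such condition is needed for injectivity. Take $U_1=U_2=\C$ and $W_3=V\oplus V$, with the degrees of the second summand raised by $1$. Then each $T_N=\kappa N$ is invertible, but the vertex operator of $V$, mapped into the second summand, is a non-zero intertwining operator with $\Y_0=0$.
\end{rema}

\begin{thebibliography}{McR}

\bibitem[AM]{AM}
D. Adamovi\'c and A. Milas, An explicit realization of logarithmic modules for the vertex operator algebra $\mathcal{W}_{p,p'}$, arXiv:1202.6667.

\bibitem[Ca]{Ca}
S. Carnahan, Building vertex algebras from parts, arXiv:1408.5215.

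\bibitem[FHL]{FHL}
I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, \textit{Mem. Amer. Math. Soc.} \textbf{104} (1993).

\bibitem[FR]{FR}
I. Frenkel and N. Reshetikhin, Quantum affine algebras and holonomic difference equations, \textit{Comm. Math. Phys.} \textbf{146} (1992), 1--60.

\bibitem[FZ]{FZ}
I. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, \textit{Duke Math. J.} \textbf{66} (1992), 123--168.

\bibitem[GL]{GL}
H. Garland and J. Lepowsky, Lie algebra homology and the Macdonald--Kac formulas, \textit{Invent. Math.} \textbf{34} (1976), 37--76.

\bibitem[LL]{LL}
J. Lepowsky and H. Li, \textit{Introduction to Vertex Operator Algebras and Their Representations}, Progress in Math., Vol. 227, Birkh\"auser, Boston, 2004.

\bibitem[Li1]{Li1}
H. Li, Local systems of vertex operators, vertex superalgebras and modules, \textit{J. Pure Appl. Algebra} \textbf{109} (1996), 143--195.

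\bibitem[Li2]{Li2}
H. Li, An analogue of the Hom functor and a generalized nuclear democracy theorem, \textit{Duke Math. J.} \textbf{93} (1998), 73--114; arXiv:q-alg/9706012.

\bibitem[Li3]{Li3}
H. Li, Determining fusion rules by $A(V)$-modules and bimodules, \textit{J. Algebra} \textbf{212} (1999), 515--556.

\bibitem[Liu]{Liu}
J. Liu, One-point restricted conformal blocks and the fusion tensor product, arXiv:2411.06313.

\bibitem[McR]{McR}
R. McRae, Vertex algebraic intertwining operators among generalized Verma modules for affine Lie algebras, arXiv:2001.00701.

\bibitem[MY1]{MY1}
R. McRae and J. Yang, Vertex algebraic intertwining operators among generalized Verma modules for $\widehat{\mathfrak{sl}(2,\C)}$, \textit{Trans. Amer. Math. Soc.} \textbf{370} (2018), 2351--2390.

\bibitem[MY2]{MY2}
R. McRae and J. Yang, The non-semisimple Kazhdan--Lusztig category for affine $\mathfrak{sl}_2$ at admissible levels, arXiv:2312.01088.

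\bibitem[TK]{TK}
A. Tsuchiya and Y. Kanie, Vertex operators in conformal field theory on $\mathbb{P}^1$ and monodromy representations of braid group, \textit{Adv. Stud. Pure Math.} \textbf{16} (1988), 297--372.

\end{thebibliography}

\end{document}
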